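\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\scs}{\mathsf{sc}}

\title{Metric Distortion with Threshold Approvals and Exact Intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a ranked ballot with a threshold approval, each agent ranks the alternatives and marks those that are at most $\alpha$ times as far from her as her favorite. Anshelevich, Filos-Ratsikas, Jerrett, and Voudouris showed that, when the distances between alternatives are known, the best deterministic metric distortion for this format lies between $2$ and $1+\sqrt2$. We settle this problem: the answer is $1+2/\sqrt3\approx2.155$. Following an idea of Abbaszadeh, Ansarifar, Latifian, and Seddighin, we obtain the optimal rule by choosing the scores of each ballot through a zero-sum game. When the distances between alternatives are unknown, we show that the same ballots give distortion $2.94$, below the previous bound of $3$. Finally, we consider agents who report the exact ratios of their distances, where the best known bound was $2$. We achieve the optimal distortion $\sqrt2$ with known distances, and $3/2$ without them.
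\end{abstract}

\section{Introduction}

A voting rule can only be as good as the information on its ballots. A ranking tells the rule which of two alternatives an agent prefers, but not by how much. Numerical costs would give this information, but agents rarely share a unit in which to state them. Between these extremes are ballots on which each agent compares her own costs with one another.

The simplest such ballot is a ranking with one line drawn through it. Suppose that a town is choosing a site for a clinic. Each resident ranks the sites and draws a line below the last one that is at most twice as far from her home as the nearest. This is a \emph{threshold approval}. At the other extreme, she may give the ratio of her distances to every two sites, which we call \emph{exact intensities}. In this example the town also knows the distances between the sites. In a political election such distances are usually unavailable, so we study both cases.

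We compare rules by their \emph{distortion}~\cite{PR06}. In the metric framework~\cite{ABEPS18}, agents and alternatives are points of an unknown metric space, and the distortion is the worst-case ratio between the total distance of the agents to the winner and their total distance to the best alternative. With rankings alone, the optimal deterministic distortion is $3$~\cite{GHS20}, whether or not the distances between alternatives are known.

Anshelevich, Filos-Ratsikas, Jerrett, and Voudouris~\cite{AFJV25} asked how much one threshold improves on this. In their main setting, the rule sees the rankings, the threshold approvals, and the distances between alternatives. They proved a lower bound of $2$ and an upper bound of $1+\sqrt2$, and left the gap open. In this work we close it, and we improve the known bounds in three neighboring settings.

\subsection{Related Work}

The survey~\cite{AFSV21} covers the literature on distortion. For ranked ballots, Anshelevich et al.~\cite{ABEPS18} proved the deterministic lower bound of $3$. Gkatzelis, Halpern, and Shah~\cite{GHS20} matched it using their Ranking-Matching Lemma, and Kizilkaya and Kempe~\cite{KK22} gave a simpler optimal rule. The optimal randomized distortion is now known to lie between $2.11$ and $2.14$~\cite{CR22,CFHRWY26}. We consider only deterministic rules.

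When the distances between alternatives are known, minimizing the total distance to the agents' favorites gives distortion $3$~\cite{AZ21}. The rule of~\cite{AFJV25} instead minimizes the total distance to the agents' approval sets. It ignores the rankings, and its distortion of $1+\sqrt2$ is optimal among rules that do so. For rules that see rankings and approvals but no distances, \cite{AFJV25} proves a lower bound of $1+\sqrt2$, and we know of no earlier upper bound below $3$. Gkatzelis et al.~\cite{GKRSV26} study the same kinds of information for facility assignment, mainly on the line. In that problem, rankings and approvals alone cannot beat $3$.

Abramowitz, Anshelevich, and Zhu~\cite{AAZ19} studied exact intensities under the name of preference strengths. They proved that $\sqrt2$ is optimal for two alternatives, and used the uncovered set to obtain distortion $2$ for any number of alternatives.

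Kahng, Latifian, and Shah~\cite{KLS23} proposed a different ballot, which marks large gaps between consecutive alternatives. Abbaszadeh, Ansarifar, Latifian, and Seddighin~\cite{AALS26} analyzed its metric distortion. They replace the plurality scores in the rule of~\cite{GHS20} by a free scoring vector and bound the contribution of each agent separately. They then choose the vector as an optimal strategy in a zero-sum game, whose adversary places the optimal alternative in a single ballot. This idea is our starting point. Their paper does not consider the ballots studied here.

\subsection{Our Contribution}

Table~\ref{tab} summarizes our results. They hold for any number of agents and alternatives.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Ballot & Distances & Previous bounds & This work\\
\midrule
Ranking and threshold & known & $[2,\,1+\sqrt2]$ \cite{AFJV25} & exactly $1+2/\sqrt3$\\
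Ranking and threshold & unknown & $[1+\sqrt2,\,3]$ \cite{AFJV25,GHS20} & at most $2.94$\\
Exact intensities & known & $[\sqrt2,\,2]$ \cite{AAZ19} & exactly $\sqrt2$\\
Exact intensities & unknown & $[\sqrt2,\,2]$ \cite{AAZ19} & at most $3/2$\\
\bottomrule
\end{tabular}
\caption{Optimal deterministic distortion. In the first two rows, the designer chooses the threshold.}
\label{tab}
\end{table}

Our main result is in Section~\ref{sec:known}. For every threshold $\alpha\in[1,3]$, the optimal distortion with known distances is
\[
\rho(\alpha):=\max\left(\alpha,\ \frac{5\alpha+1}{3\alpha-1}\right).
\]
Larger thresholds cannot beat $3$, and the minimum of $\rho$ is $1+2/\sqrt3$. As in~\cite{AALS26}, the rule comes from a game on a single ballot. In our game, the scores may depend on the distances between alternatives.

In Section~\ref{sec:unknown}, we show that these distances are not needed to beat $3$. We use an equilibrium of a game on the alternatives in place of the Ranking-Matching Lemma, and again tune the scores so that the analysis works one agent at a time.

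In Section~\ref{sec:exact}, we turn to exact intensities. With known distances, the game of Section~\ref{sec:known} gives an optimal rule. Without them, we let each alternative choose the weights of the ballots through a convex program. Our two bounds for unknown distances do not match the known lower bounds, so the exact values in those two settings remain open.

\section{Preliminaries}

An election has a set $N$ of $n$ agents and a finite set $A$ of alternatives. We write $i,j$ for agents and $a,b,c,z$ for alternatives.

\paragraph{Metric Framework.}
There is a metric $d$ on $N\cup A$, in which distinct points may be at distance zero. The social cost of $a$ is $\scs(a)=\sum_{i\in N}d(i,a)$. We write $D$ for the restriction of $d$ to $A$. A \emph{position} is a function $u:A\to\mathbb R_{\ge0}$ such that
\begin{equation}\label{eq:pos}
|u(c)-u(c')|\le D(c,c')\le u(c)+u(c')\qquad\text{for all }c,c'\in A.
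\end{equation}
Each $d(i,\cdot)$ is a position. Conversely, a metric $D$ and a position $u_i$ for each agent extend to a metric on $N\cup A$, by setting $d(i,c)=u_i(c)$ and $d(i,j)=\min_c(u_i(c)+u_j(c))$ for $i\ne j$.

\paragraph{Preference Elicitation.}
Fix $\alpha\ge1$. In an \emph{$\alpha$-threshold ballot}, agent $i$ submits a ranking $\succ_i$ by nondecreasing distance, with ties broken arbitrarily. We denote her first choice by $t_i$. She also submits the set
\[
S_i=\{c\in A: d(i,c)\le\alpha\, d(i,t_i)\}
\]
of alternatives that she \emph{approves}, which is a prefix of her ranking. In a ballot with \emph{exact intensities}, she submits a vector $v_i\in\mathbb R^A_{\ge0}$ such that $d(i,\cdot)=\lambda_iv_i$ for an unknown scale $\lambda_i>0$. A position or a metric is \emph{consistent} with the ballots if it could have produced them.

\paragraph{Voting Rule.}
A rule maps the ballots to one alternative. A rule with \emph{known distances} also receives $D$.

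\paragraph{Metric Distortion.}
An alternative $a$ has distortion at most $\rho$ if $\scs(a)\le\rho\,\scs(b)$ for every $b\in A$ and every metric consistent with the input of the rule. The distortion of a rule is the least $\rho$ for which its winner always has this property.

\section{Bounds on the Distortion with Known Distances}\label{sec:known}

In this section the agents submit $\alpha$-threshold ballots and the rule knows $D$. We first prove the lower bound and then design a rule that matches it.

\subsection{Lower Bound}

\begin{theorem}\label{thm:lb}
With $\alpha$-threshold ballots and known distances, every rule has distortion at least $\rho(\alpha)$ if $\alpha\le3$, and at least $3$ if $\alpha>3$.
\end{theorem}

The theorem follows from two instances. The first is from~\cite{AFJV25}, and we include it for completeness. The second is new.

\begin{lemma}[\cite{AFJV25}]
Every rule has distortion at least $\min(\alpha,3)$.
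\end{lemma}

\begin{proof}
Take $n$ alternatives at pairwise distance $2$. The $n$ agents submit the cyclic shifts of one ranking and approve everything. Let $a$ be the winner, and let $b$ precede $a$ in the cyclic order. Place the agent who ranks $a$ first at distance $1$ from all alternatives. Place every other agent at distance $1$ from the alternatives she ranks above $a$, and at distance $\min(\alpha,3)$ from the rest. These positions satisfy~\eqref{eq:pos} and are consistent. We have $\scs(b)=n$ and $\scs(a)\ge(n-1)\min(\alpha,3)$. Let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:clusters}
For $\alpha\in[1,3]$, every rule has distortion at least $(5\alpha+1)/(3\alpha-1)$.
\end{lemma}

\begin{proof}
Take two clusters of $k$ alternatives each. Distinct alternatives are at distance $\alpha-1$ within a cluster and $\alpha+1$ across clusters. For each alternative $c$ there is one agent. She ranks $c$ first, then the rest of the cluster of $c$, and then the other cluster. She approves exactly her own cluster. For $0<\varepsilon<1$, consider two positions for her:
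\[
\begin{array}{lccc}
\toprule
&\text{first choice}&\text{rest of her cluster}&\text{other cluster}\\
\midrule
\text{inner}&(\alpha-1)/2&(\alpha-1)/2&(3\alpha+1)/2\\
\text{outer}&1&\alpha&\alpha+\varepsilon\\
\bottomrule
\end{array}
\]
In either position, the distances to two alternatives of the same cluster differ by at most $\alpha-1$ and sum to at least $\alpha-1$. For alternatives of different clusters, the same holds with $\alpha+1$. Hence~\eqref{eq:pos} holds. Both positions are consistent with her ballot. For the inner one, this uses $3\alpha+1>\alpha(\alpha-1)$.

Let $a$ be the winner, and let $b$ belong to the other cluster. Put the agents of the cluster of $a$ in their outer positions, and the others in their inner positions. Then
\[
\frac{\scs(a)}{\scs(b)}\ge\frac{(k-1)\alpha+k(3\alpha+1)/2}{k(\alpha+\varepsilon)+k(\alpha-1)/2},
\]
which tends to $(5\alpha+1)/(3\alpha-1)$ as $k\to\infty$ and $\varepsilon\to0$.
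\end{proof}

\subsection{Upper Bound}

\begin{theorem}\label{thm:ub}
For every $\alpha\in[1,3]$, there is a polynomial-time rule for $\alpha$-threshold ballots and known distances with distortion $\rho(\alpha)$. Consequently, the optimal distortion over all thresholds is $1+2/\sqrt3$, attained at $\alpha=1+2/\sqrt3$.
\end{theorem}

We consider rules that turn each ballot into a score vector $\varphi_i\in\mathbb R^A$ and select an alternative $a$ minimizing $\sum_i\varphi_i(a)$. The scores come from the following game.

\begin{definition}
Fix $D$, one ballot, and a target $\rho$. In the \emph{scoring game}, the designer chooses $\varphi\in\mathbb R^A$. The adversary chooses two alternatives $a,b$ and a position $u$ consistent with the ballot. The designer pays the adversary
\[
\bigl(u(a)-\varphi(a)\bigr)-\bigl(\rho\,u(b)-\varphi(b)\bigr).
\]
We call $\varphi$ \emph{$\rho$-safe} if this payment is never positive.
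\end{definition}

\begin{lemma}\label{lem:safe}
If every $\varphi_i$ is $\rho$-safe, then an alternative of minimum total score has distortion at most $\rho$.
\end{lemma}

\begin{proof}
Let $a$ be such an alternative. Summing the payments over the agents gives, for every $b$,
\[
\scs(a)-\rho\,\scs(b)\le\sum_i\varphi_i(a)-\sum_i\varphi_i(b)\le0.\qedhere
\]
\end{proof}

The rule of~\cite{AZ21} uses the score $D(t_i,c)$, and the rule of~\cite{AFJV25} gives every approved alternative score zero. We give approved alternatives a discounted score, and use the ranking to make it monotone. Let
\[
r_i(c)=\max_{c'\succeq_ic}D(t_i,c').
\]

\begin{lemma}\label{lem:score}
Let $\alpha\in[1,3]$, $\rho=\rho(\alpha)$, and $\theta=(\rho-1)/2$. The following score vector is $\rho$-safe:
\[
\varphi_i(c)=\begin{cases}\theta\, r_i(c)&c\in S_i,\\ D(t_i,c)&c\notin S_i.\end{cases}
\]
\end{lemma}

\begin{proof}
We drop the index $i$. Since $1\le\rho\le3$, we have $\theta\in[0,1]$. Fix $a$, $b$, and $u$, and let $\tau=u(t)$. We must show that
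\begin{equation}\label{eq:goal}
u(a)-\varphi(a)\le\rho\,u(b)-\varphi(b).
\end{equation}
From $r(a)\ge D(t,a)\ge u(a)-\tau$ we obtain
\begin{equation}\label{eq:left}
u(a)-\varphi(a)\le\begin{cases}(1-\theta)u(a)+\theta\tau&a\in S,\\ \tau&a\notin S.\end{cases}
\end{equation}

First, assume that $b\in S$. Every $c\succeq b$ satisfies $D(t,c)\le\tau+u(c)\le2u(b)$. Thus $\varphi(b)\le(\rho-1)u(b)$, and the right side of~\eqref{eq:goal} is at least $u(b)$. If $a\notin S$ or $a\succeq b$, then~\eqref{eq:left} bounds the left side by $u(b)$. Otherwise $a\in S$ and $b\succ a$. In this case $\varphi(a)\ge\varphi(b)$ and $u(a)\le\alpha\tau\le\rho\,u(b)$, which again gives~\eqref{eq:goal}.

Now assume that $b\notin S$, so that $\tau\le u(b)/\alpha$. Then $\varphi(b)\le(1+1/\alpha)u(b)$, and the right side of~\eqref{eq:goal} is at least $(2\theta-1/\alpha)u(b)$. If $a\in S$, then $u(a)\le u(b)$. Hence both bounds in~\eqref{eq:left} are at most $(1-\theta+\theta/\alpha)u(b)$. It remains to note that
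\[
1-\theta+\frac\theta\alpha\le2\theta-\frac1\alpha
\iff\theta\ge\frac{\alpha+1}{3\alpha-1}
\iff\rho\ge\frac{5\alpha+1}{3\alpha-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Lemmas~\ref{lem:safe} and~\ref{lem:score} give a rule with distortion at most $\rho(\alpha)$, and Theorem~\ref{thm:lb} shows that it is optimal. The first term of $\rho(\alpha)$ increases and the second decreases. They agree when $3\alpha^2-6\alpha-1=0$, that is, at $\alpha=1+2/\sqrt3$.
\end{proof}

\section{Distortion with Unknown Distances}\label{sec:unknown}

The scores of Lemma~\ref{lem:score} cannot be computed without $D$. Nevertheless, a ranking with one threshold still beats $3$.

\begin{theorem}\label{thm:unknown}
There is a polynomial-time rule that sees only $2$-threshold ballots and has distortion at most $2.94$.
\end{theorem}

In this section we relax consistency by requiring only $d(i,c)\ge2d(i,t_i)$ for $c\notin S_i$. This enlarges the set of consistent metrics and describes it by linear inequalities. As in~\cite{GKM17}, linear programming then decides whether a given alternative has distortion at most $2.94$. It therefore suffices to show that such an alternative exists.

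We use a concave score for distances, together with a correction for approvals:
\[
f(x)=x+k(x),\qquad k(x)=0.096\min(1,3x),\qquad
\gamma_i(c)=\begin{cases}0.03&c\in S_i,\\-0.096&c\notin S_i.\end{cases}
\]
As in~\cite{CR22}, we describe a metric through the distances of the alternatives from a good alternative $b$.

\begin{lemma}\label{lem:agent}
Let $d$ be a consistent metric with $d(a,b)=1$. Put $x_c=\min(1,d(b,c))$ and $e_i=d(i,a)-2.94\,d(i,b)$. For every agent $i$:
\begin{enumerate}
\item[(a)] $e_i\le1$, and $e_i\le-0.94/3$ if $a\in S_i$;
\item[(b)] if $a\succeq_iz$ and $z\notin S_i$, then $e_i\le f(x_z)-f(x_{t_i})+\gamma_i(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=d(i,b)$ and $\tau=d(i,t_i)\le y$.

(a) The first bound follows from $d(i,a)\le y+1$. If $a\in S_i$, then $d(i,a)\le2y$. Hence $1\le d(i,a)+y\le3y$ and $e_i\le-0.94y\le-0.94/3$.

(b) Write $s=x_z$ and $x=x_{t_i}$. We have both $d(i,a)\le d(i,z)\le y+d(b,z)$ and $d(i,a)\le y+1$, so $d(i,a)\le y+s$. Together with $1\le d(i,a)+y$, this gives
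\[
e_i\le s-1.94y\qquad\text{and}\qquad y\ge(1-s)/2.
\]
It is thus enough to prove that
\begin{equation}\label{eq:need}
x-1.94y+k(x)-k(s)\le\gamma_i(b).
\end{equation}
Throughout, we use $x\le y+\tau$ and $k(x)\le0.096$.

First, assume that $b\in S_i$. If $s\ge1/3$, then $k(x)\le k(s)$. Since $y\ge x/2$, the left side of~\eqref{eq:need} is at most $0.03x\le0.03$. If $s<1/3$, then $s=d(b,z)$. As $z$ is not approved, $2\tau\le d(i,z)\le y+s$, and so $x\le1.5y+0.5s$. The left side is then at most
\[
-0.44y+0.5s+0.096(1-3s)\le-0.124+0.432s\le0.02.
\]

Now assume that $b\notin S_i$. Then $\tau\le y/2$ and $x\le1.5y$, so~\eqref{eq:need} follows from
\[
k(x)+0.096-k(s)\le0.44y.
\]
If $s\ge1/3$, the left side of this inequality equals $k(x)\le0.288x\le0.432y$. If $s<1/3$, it is at most $0.192-0.288s\le0.22(1-s)\le0.44y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
Suppose that no alternative has distortion at most $2.94$. For each $a$, choose a consistent metric $d^a$ and an alternative $b(a)$ with $\scs(a)>2.94\,\scs(b(a))$ in that metric. These two alternatives are at positive distance, and we scale $d^a$ so that this distance is $1$. Let $x^a_c$ and $e^a_i$ be the quantities of Lemma~\ref{lem:agent}. Then $\sum_ie^a_i>0$ for every $a$.

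Let $n_c$ be the number of agents who approve $c$. Applying Lemma~\ref{lem:agent}(a) to $d^c$ gives $n-n_c>(0.94/3)n_c$. Since $0.096\cdot0.94/3>0.03$, we obtain
\begin{equation}\label{eq:gamma}
\sum_i\gamma_i(c)=0.03\,n_c-0.096(n-n_c)\le0\qquad\text{for every }c\in A.
\end{equation}

Consider the symmetric two-player game in which each player names an alternative, and a player who names $c$ against $a$ pays $f(x^a_c)$. Every finite symmetric game has a symmetric mixed equilibrium~\cite{Nash51}. Let $p$ be one, and let $F(c)=\sum_ap_af(x^a_c)$. Then
\begin{equation}\label{eq:nash}
F(z)\le F(c)\qquad\text{for every $z$ in the support of $p$ and every }c\in A.
\end{equation}

We claim that every agent $i$ satisfies
\begin{equation}\label{eq:avg}
\sum_ap_ae^a_i\le\sum_ap_a\gamma_i(b(a)).
\end{equation}
Let $z$ be her least preferred alternative in the support of $p$. If $z\in S_i$, she approves the whole support. Lemma~\ref{lem:agent}(a) then gives $e^a_i\le-0.94/3<\gamma_i(b(a))$ for each $a$ in the support. If $z\notin S_i$, Lemma~\ref{lem:agent}(b) applies to each $a$ in the support. Averaging it gives~\eqref{eq:avg}, because $F(z)\le F(t_i)$ by~\eqref{eq:nash}.

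Sum~\eqref{eq:avg} over the agents. The left side is positive, while the right side is nonpositive by~\eqref{eq:gamma}. This is a contradiction.
\end{proof}

\section{Distortion with Exact Intensities}\label{sec:exact}

We now assume that each agent reports her distances up to scale. No rule has distortion below $\sqrt2$, even for two alternatives at a known distance~\cite[Theorem~1]{AAZ19}. An agent with a constant ballot has the same cost for all alternatives, so adding her preserves any inequality $\scs(a)\le\rho\,\scs(b)$ with $\rho\ge1$. Our rules discard such agents, and we assume that at least one agent remains.

\subsection{Known Distances}

\begin{theorem}\label{thm:sqrt2}
With exact intensities and known distances, the optimal distortion is $\sqrt2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:safe}, it suffices to find a $\sqrt2$-safe score vector for each ballot $v$. Scale $v$ so that its largest entry is $1$, and let $\varepsilon<1$ be its smallest entry. Let $\Delta$ be the distance between two alternatives that attain these entries. By~\eqref{eq:pos}, a consistent position $\lambda v$ satisfies
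\[
\frac{\Delta}{1+\varepsilon}\le\lambda\le\frac{\Delta}{1-\varepsilon}.
\]
We take $\varphi=\kappa\Delta v$, where $\kappa=(1+\sqrt2)/2$. We must show that $\lambda(x-\sqrt2y)\le\kappa\Delta(x-y)$ for all $x,y\in[\varepsilon,1]$. As in the analysis of two alternatives in~\cite{AAZ19}, this comes down to a perfect square:
\begin{equation}\label{eq:square}
\kappa(1-\varepsilon)^2-(1-\sqrt2\varepsilon)=(\sqrt2-\varepsilon)-\kappa(1-\varepsilon^2)=\kappa(\varepsilon+1-\sqrt2)^2\ge0.
\end{equation}
If $y\le x\le\sqrt2y$, the claim is immediate. If $x>\sqrt2y$, then $y/x\ge\varepsilon$ and~\eqref{eq:square} give
\[
\lambda\,\frac{x-\sqrt2y}{x-y}\le\frac{\Delta}{1-\varepsilon}\cdot\frac{1-\sqrt2\varepsilon}{1-\varepsilon}\le\kappa\Delta.
\]
If $x<y$, then $x/y\ge\varepsilon$ and~\eqref{eq:square} give
\[
\lambda\,\frac{\sqrt2y-x}{y-x}\ge\frac{\Delta}{1+\varepsilon}\cdot\frac{\sqrt2-\varepsilon}{1-\varepsilon}\ge\kappa\Delta.\qedhere
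\]
\end{proof}

\subsection{Unknown Distances}

\begin{theorem}\label{thm:32}
There is a rule that sees only exact intensities and has distortion at most $3/2$.
\end{theorem}

Without $D$, the triangle inequality still restricts the scales of the agents. The true vector $\lambda$ lies in the cone
\[
K=\bigl\{\xi\in\mathbb R^N_{>0}:\ \xi_i\,|v_i(c)-v_i(c')|\le\xi_j\,(v_j(c)+v_j(c'))\ \text{ for all }i,j,c,c'\bigr\}.
\]
This cone is defined by upper bounds on the ratios $\xi_i/\xi_j$. Every such ratio is bounded, since no ballot is constant.

\begin{definition}
The \emph{Best Scaling} rule selects an alternative $a$ with $v_i(a)=0$ for all $i$, if there is one. Otherwise it selects an alternative minimizing
\[
\Phi(a)=\min_{\xi\in K}\ \sum_i\bigl(\xi_iv_i(a)-\ln\xi_i\bigr).
\]
\end{definition}

In the first case the winner is optimal, so we consider the second. The minimum is attained, because the ratios are bounded and the objective tends to infinity as $\xi$ tends to zero or to infinity. As with the Nash product, the logarithms make the outcome independent of the units of the ballots.

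Let $a$ be the winner, and let $\xi$ attain $\Phi(a)$. Fix a consistent metric with scales $\lambda$ and an alternative $b$. Define
\[
x_i=\xi_iv_i(a),\qquad y_i=\xi_iv_i(b),\qquad s_i=\lambda_i/\xi_i.
\]
Then $\scs(a)-\frac32\scs(b)=\sum_is_i(x_i-\frac32y_i)$. The definition of the rule gives two families of inequalities.

\begin{lemma}\label{lem:opt}
Let $g,h$ be nondecreasing functions on $(0,\infty)$, where $g$ is positive and $g(s)/s$ is nonincreasing. Then
\[
\sum_ix_i=n,\qquad\sum_i(x_i-1)h(s_i)\ge0,\qquad\sum_i\bigl(g(s_i)y_i-\ln g(s_i)-1\bigr)\ge0.
\]
\end{lemma}

\begin{proof}
Consider a set $U=\{i:s_i\ge\sigma\}$. For $i\in U$ and $j\notin U$, we have $\xi_i/\xi_j<\lambda_i/\lambda_j$, so the bound on this ratio is not tight at $\xi$. Hence we can multiply the coordinates in $U$ by $1+\varepsilon$, for small $\varepsilon>0$, and remain in $K$. Optimality of $\xi$ gives $\sum_{i\in U}(x_i-1)\ge0$. For $U=N$ we may also take $\varepsilon<0$, which gives equality. The vector $(h(s_i))_i$ is a constant plus a nonnegative combination of indicators of such sets. This proves the first two claims.

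For the third, let $\xi'_i=\xi_ig(s_i)$. Each ratio $\xi'_i/\xi'_j$ lies between $\xi_i/\xi_j$ and $\lambda_i/\lambda_j$, so $\xi'\in K$. Therefore
\[
n-\sum_i\ln\xi_i=\Phi(a)\le\Phi(b)\le\sum_i\bigl(g(s_i)y_i-\ln g(s_i)-\ln\xi_i\bigr).\qedhere
\]
\end{proof}

We use $g$ and $h$ as dual multipliers, in the spirit of the duality arguments of~\cite{Kempe20,AALS26}. The next lemma chooses them so that no single agent contributes a positive amount.

\begin{lemma}\label{lem:point}
Let $0\le q\le2.05$. Set $(\beta,G,Q)=(\frac54,\frac53,\frac54)$ if $q\le\frac32$, and $(\beta,G,Q)=(1,2,\frac43)$ otherwise. Let $g(s)=\min(\beta s,G)$ and $h(s)=\max(-1,\frac s2-G)$. If $s>0$ and
\begin{equation}\label{eq:strip}
|x-y|\le\min(q,Q/s),\qquad x+y\ge\max(q,Q/s),
\end{equation}
then
\[
E:=s\left(x-\tfrac32y\right)+(x-1)h(s)+g(s)y-\ln g(s)-1\le0.
\]
\end{lemma}

\begin{proof}
Both $g$ and $h$ change formula at $s=G/\beta$. For $s\ge G/\beta$, the bound $x-y\le Q/s$ and the AM--GM inequality give
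\begin{align*}
E&=\left(\tfrac32s-G\right)(x-y)-\tfrac s2+G-1-\ln G\\
&\le\tfrac32Q-\tfrac{GQ}s-\tfrac s2+G-1-\ln G\ \le\ \tfrac32Q-\sqrt{2GQ}+G-1-\ln G.
\end{align*}
The last expression is below $-0.010$ for the first choice of parameters and below $-0.002$ for the second.

For $s\le G/\beta$, we have
\[
E=\frac{(\beta-\frac12)s-1}{2}\,(x+y)+\frac{(\frac52-\beta)s-1}{2}\,(x-y)-\ln(\beta s).
\]
The coefficient of $x+y$ is nonpositive, and we split according to the sign of the other coefficient. We use the fact that, for $P>0$ and $R\ge0$, the function $-P/s-Rs-\ln s$ is largest at the positive root $s^*$ of $Rs^2+s=P$.

First, assume that $q\le\frac32$. If $s\ge\frac45$, then $x+y\ge Q/s\ge x-y$ gives
\[
E\le\frac54-\frac5{4s}-\ln\frac{5s}4\le\frac14-\ln\frac{25}{16}<0.
\]
If $s\le\frac45$, then $x+y\ge Q/s$ and $x-y\ge-\frac32$ give
\[
E\le\frac{39}{32}-\frac5{8s}-\frac{15s}{16}-\ln\frac{5s}4.
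\]
Here $s^*=0.4419\ldots$, and the maximum is below $-0.016$.

Now assume that $\frac32<q\le2.05$. If $s\ge\frac23$, then $x+y\ge\frac32$ and $x-y\le Q/s$ give
\[
E\le\frac14+\frac{3s}8-\frac2{3s}-\ln s.
\]
The derivative of the right side is $(3s-4)^2/(24s^2)\ge0$, and its value at $s=G/\beta=2$ is $\frac23-\ln2<0$. If $s\le\frac23$, then $x+y\ge Q/s$ and $x-y\ge-2.05$ give
\[
E\le\frac13+1.025-\frac2{3s}-1.5375s-\ln s.
\]
Here $s^*=0.4092\ldots$, and the maximum is below $-0.006$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:32}]
We may assume that $d(a,b)>0$. Let $q=\min_i(x_i+y_i)$ and $Q=d(a,b)$. Since $\xi\in K$ and $d$ is a metric, every triple $(x_i,y_i,s_i)$ satisfies~\eqref{eq:strip}. By scaling $d$, we can give $Q$ any positive value without changing $q$.

If $q\le2.05$, choose $Q$ as in Lemma~\ref{lem:point} and sum its conclusion over the agents. Lemma~\ref{lem:opt} then yields $\sum_is_i(x_i-\frac32y_i)\le0$, as required.

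If $q>2.05$, choose $Q=1$. Since $\sum_ix_i=n$, it suffices to show that each agent satisfies
\[
s\left(x-\tfrac32y\right)\le\tfrac32(x-1).
\]
Let $w=x/(x+y)$. The left side equals $s(x+y)(2.5w-1.5)$. The right side is at least $3.075w-1.5$, because $x\ge qw$. For $w\le\frac35$, the claim follows from $s(x+y)\ge1$. For $w>\frac35$, the bound $s(x-y)\le1$ gives $s(x+y)\le1/(2w-1)$. The claim then follows from
\[
(3.075w-1.5)(2w-1)-(2.5w-1.5)=6.15w^2-8.575w+3>0,
\]
which holds because $8.575^2<4\cdot6.15\cdot3$.
\end{proof}

\section{Discussion and Future Work}

When the distances between alternatives are known, we have determined the optimal distortion for rankings with any single threshold and for exact intensities. In both cases an optimal rule simply adds up scores computed separately for each ballot. It would be interesting to know for which other formats this is true, starting with several thresholds per agent.

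Theorem~\ref{thm:ub} also shows that rankings and distances complement each other. By the lower bounds of~\cite{AFJV25}, threshold approvals combined with only one of them cannot beat $1+\sqrt2$. With both, they give $1+2/\sqrt3$.

Two gaps remain when the distances are unknown. For threshold ballots, the optimum lies between $1+\sqrt2$ and $2.94$. We have not optimized the constants in Section~\ref{sec:unknown}, and a combinatorial rule would be preferable to our linear program. For exact intensities, the optimum lies between $\sqrt2$ and $3/2$, and we do not know whether elections with many alternatives are harder than those with two.

\begin{thebibliography}{99}

\bibitem{AALS26} M. Abbaszadeh, A. Ansarifar, M. Latifian, and M. Seddighin. Metric distortion with preference intensities. arXiv:2601.02095, 2026.

\bibitem{AAZ19} B. Abramowitz, E. Anshelevich, and W. Zhu. Awareness of voter passion greatly improves the distortion of metric social choice. In \emph{WINE}, 2019. arXiv:1906.10562.

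\bibitem{ABEPS18} E. Anshelevich, O. Bhardwaj, E. Elkind, J. Postl, and P. Skowron. Approximating optimal social choice under metric preferences. \emph{Artificial Intelligence}, 264:27--51, 2018.

\bibitem{AFJV25} E. Anshelevich, A. Filos-Ratsikas, C. Jerrett, and A. A. Voudouris. Improved metric distortion via threshold approvals. \emph{Artificial Intelligence}, 341:104295, 2025. arXiv:2305.14024.

\bibitem{AFSV21} E. Anshelevich, A. Filos-Ratsikas, N. Shah, and A. A. Voudouris. Distortion in social choice problems: The first 15 years and beyond. In \emph{IJCAI}, 2021.

\bibitem{AZ21} E. Anshelevich and W. Zhu. Ordinal approximation for social choice, matching, and facility location problems given candidate positions. \emph{ACM Transactions on Economics and Computation}, 9(2), 2021.

\bibitem{CFHRWY26} Z. Cai, F. Frank, J. Hastings, P. Ramakrishnan, K. Wang, and Q. Ye. Stable voting rules on the edge of optimal metric distortion. arXiv:2609.08259, 2026.

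\bibitem{CR22} M. Charikar and P. Ramakrishnan. Metric distortion bounds for randomized social choice. In \emph{SODA}, 2022.

\bibitem{GHS20} V. Gkatzelis, D. Halpern, and N. Shah. Resolving the optimal metric distortion conjecture. In \emph{FOCS}, 2020.

\bibitem{GKRSV26} V. Gkatzelis, H. Karimi, E. Rewinski, M. Shamsipour, and A. A. Voudouris. Metric facility assignment with partial information. arXiv:2606.05905, 2026.

\bibitem{GKM17} A. Goel, A. K. Krishnaswamy, and K. Munagala. Metric distortion of social choice rules: Lower bounds and fairness properties. In \emph{EC}, 2017.

\bibitem{KLS23} A. Kahng, M. Latifian, and N. Shah. Voting with preference intensities. In \emph{AAAI}, 2023.

\bibitem{Kempe20} D. Kempe. An analysis framework for metric voting based on LP duality. In \emph{AAAI}, 2020.

\bibitem{KK22} F. E. Kizilkaya and D. Kempe. Plurality Veto: A simple voting rule achieving optimal metric distortion. In \emph{IJCAI}, 2022.

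\bibitem{Nash51} J. Nash. Non-cooperative games. \emph{Annals of Mathematics}, 54(2):286--295, 1951.

\bibitem{PR06} A. D. Procaccia and J. S. Rosenschein. The distortion of cardinal preferences in voting. In \emph{Cooperative Information Agents}, 2006.

\end{thebibliography}

\end{document}
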